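# Exact conversion of surface plasmon polaritons into arbitrary radiation patterns by lossless one-dimensional impedance defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem of converting a surface plasmon polariton (SPP) into light is solved exactly for a flat surface with a real, scalar, local impedance. Let $I(\theta)\ge0$ be any angular pattern with total power $S\le1$ and with $I/\cos\theta$ integrable. We prove that there is a smooth, arbitrarily weak impedance defect that radiates exactly this pattern, reflects no SPP, and transmits the fraction $1-S$. The case $S=1$ is included, so that *total light emitters* exist for every such pattern. For $S<1$ the phase of the beam can also be prescribed, provided that the beam is sufficiently spread out on the surface. The profile is obtained from a geometrically convergent iteration, and decays faster than any power for smooth beams that avoid grazing angles. For total emission into a pattern whose amplitude has bounded variation, we obtain profiles bounded by a multiple of $|x|^{-1/2}$. A long tail cannot in general be avoided: a defect that decays faster than $|x|^{-1-\nu}$, $\nu>0$, and transmits no SPP must radiate arbitrarily close to the forward grazing direction.

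## I. INTRODUCTION

This paper is concerned with the conversion of a surface plasmon polariton (SPP) into light by a one-dimensional defect. An incident SPP is in general partly reflected, partly transmitted, and partly radiated over a broad range of angles. We ask which radiation patterns a lossless defect can produce, and whether it can produce them with no other scattering at all.

The direct problem was studied by Sánchez-Gil and Maradudin [1], following Ref. [2], by means of an impedance boundary condition (IBC). They found numerically that suitable Gaussian defects act as light emitters, with efficiencies above 90% and emission at near-grazing angles. Total conversion appeared as an extrapolation to infinite width, and the pattern was not controlled. Later work treated other shapes and deeper defects [3,4]. It also showed that a local impedance is not an accurate substitute for a surface relief [3]. The defects considered here are therefore variations of the impedance itself.

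The inverse problem has been pursued mainly in antenna theory. A weakly modulated reactance radiates a leaky wave [5], and a slowly varying modulation shapes the beam approximately [6]. An exact solution requires that no power cross the surface at any point. It was proposed in Refs. [7,8] to meet this condition by adding auxiliary evanescent waves, and numerical optimization of such waves gives very efficient scalar couplers [9]. Tcvetkova *et al.* [10] showed that a pointwise lossless surface cannot convert a uniform plane wave into a single surface mode, and found near-perfect solutions. Exact two-wave solutions have since been obtained, with a tensor reactance and a change of polarization [11], or with a sheet on a grounded slab [12]. These describe infinite periodic structures and exponentially varying fields of infinite total power. Complete coupling has also been predicted for a particle above the surface, with a beam matched to the particle [13]. We know of no earlier proof that a lossless scalar impedance can convert an SPP exactly into a freely chosen pattern.

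We give such a proof within the model of Ref. [1], and characterize all the patterns that can occur. The use of auxiliary evanescent waves is taken from Refs. [7–9], and the leading term of our profile is the familiar modulation rule of Refs. [5,6]. The new step is to generate all the auxiliary waves from one real function, in such a way that they can neither radiate nor contain a reflected SPP. Local power conservation then becomes a single real equation, which can be solved by contraction even when the SPP is completely depleted.

The synthesis equation is derived and solved in Sec. II. It is applied in Sec. III to partial and total light emitters, and the restrictions on short-range defects are established there. Section IV contains the conclusions. Two longer derivations are placed in the Appendixes.

## II. THEORY

### A. Scattering equations

Vacuum fills $x_3>0$, and the metal has a real dielectric function $\epsilon<0$. Lengths are measured in units of the inverse vacuum wavenumber. We write $x=x_1$ and

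$$\beta=(-\epsilon)^{-1/2},\qquad k=(1+\beta^2)^{1/2},\qquad \mu=k/\beta>1 .$$

The magnetic field $H$ of a $p$-polarized wave obeys the Helmholtz equation and the IBC [1]

$$\partial H/\partial x_3=-\beta[1+s(x)]H\quad\text{at }x_3=0, \tag{1}$$

where $s$ is real and bounded.

Let $D=-i\,d/dx$, $\hat f(q)=\int e^{-iqx}f\,dx$, and $\langle x\rangle=(1+x^2)^{1/2}$. The $L^2$ norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The letters $C,c$ denote positive constants that may change from line to line. Define

$$\Lambda(q)=\begin{cases}(q^2-1)^{1/2},&|q|\ge1,\\-i(1-q^2)^{1/2},&|q|<1,\end{cases}\qquad M(q)=\Lambda(q)-\beta .$$

The function $M$ vanishes only at $q=\pm k$, with slopes $\pm\mu$. In terms of the surface field $u$, the Rayleigh expansion is $H=\exp[-x_3\Lambda(D)]u$, and Eq. (1) becomes

$$M(D)u=f,\qquad f=Vu,\qquad V=\beta s. \tag{2}$$

Each multiplier that we apply to a bounded function is a smooth symbol plus a compactly supported term with square-root singularities. The kernel of the latter term is $O(\langle x\rangle^{-3/2})$. These operators are therefore defined on bounded functions and compose in the usual way.

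By a *solution* we mean a bounded continuous $u$ that satisfies Eq. (2), with $f\in L^2$ and

$$u=A_\pm e^{ikx}+A'_\pm e^{-ikx}+o(1),\qquad x\to\pm\infty. \tag{3}$$

The condition $f\in L^2$ is automatic if $s\in L^2$. For an SPP incident from the left, $A_-=1$ and $A'_+=0$. The SPP reflection and transmission coefficients are then $R=|A'_-|^2$ and $T=|A_+|^2$.

Since $1/M=2\beta/(q^2-k^2)+1/(\Lambda+\beta)$, for integrable $V$ this problem is equivalent to

$$u=e^{ikx}+G*(Vu),\qquad G=\frac{i}{\mu}e^{ik|x|}+G_1, \tag{4}$$

where $\hat G_1=1/(\Lambda+\beta)$ and $G_1\in L^1$. This is the integral equation of Ref. [1], written in real space.

### B. Radiated energy

A *beam* is a function $w\in L^2$ whose spectrum lies in $[-1,1]$. The beam radiated by a solution is given by $\hat w=\hat f/M$ for $|q|<1$. Its differential reflection coefficient, or pattern, and its power are

$$I(\theta)=\frac{\cos^2\theta}{\pi\mu}\,|\hat w(\sin\theta)|^2,\qquad S=\int_{-\pi/2}^{\pi/2}I\,d\theta, \tag{5}$$

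with $\theta$ measured from the normal toward $+x$. We show in Appendix A that every solution satisfies

$$|A_-|^2+|A'_+|^2=|A_+|^2+|A'_-|^2+S. \tag{6}$$

Apply Eq. (6) to the difference of two solutions with the same incoming amplitudes. It follows that $s$ determines $R$, $T$, and $w$ uniquely. It is thus enough to exhibit one solution with the required properties.

Equations (5) and (6) also give two necessary conditions on a pattern:

$$\int I\,d\theta\le1,\qquad \int\frac{I}{\cos\theta}\,d\theta=\frac{2}{\mu}\|w\|^2<\infty. \tag{7}$$

### C. Synthesis equation

Let a beam $w$ of power $0<S\le1$ be given, and put $T=1-S$. We write $u=e^{ikx}U$, $p=q-k$, and $m(p)=M(k+p)$. The real function

$$F=2\,\mathrm{Re}\,[e^{-ikx}M(D)w] \tag{8}$$

has its spectrum in $k-1\le|p|\le k+1$. Fix a smooth, compactly supported $\chi\ge0$ that equals one on this set and vanishes near $p=0$ and $p=-2k$. Define

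$$\gamma=\chi/m,\qquad Z=\gamma(D)F. \tag{9}$$

Then $m(D)Z=F$. The field $e^{ikx}Z$ consists of $w$ and of evanescent waves with $|q-2k|\le1$. Note that $\mathrm{Im}\,\gamma=(1-q^2)^{1/2}/|M(q)|^2$ for $|q|<1$, and that $\mathrm{Im}\,\gamma=0$ elsewhere.

To lowest order, the power remaining in the SPP at the point $x$ is

$$b(x)^2=T+\frac2\mu\int_x^\infty F\,\mathrm{Im}Z\,dy. \tag{10}$$

We now introduce the auxiliary waves. Put $\sigma=(k-1)/2$, and fix a real, odd, smooth, compactly supported function $\xi(p)$ that equals one on $[\sigma,2k+\sigma]$. Let

$$n(p)=\frac{\mu p\,[1+\xi(p)]}{m(p)}. \tag{11}$$

The numerator vanishes on $[-2k-\sigma,-\sigma]$. The interior of this interval contains the whole radiative region and the wavenumber $p=-2k$ of the reflected SPP. Hence $n$ is a smooth symbol of order zero, with $n(0)=1$. We seek the field in the form

$$U=Z+n(D)B, \tag{12}$$

where $B$ is an unknown *real* function. The second term does not radiate, whatever $B$ is.

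Let $\mathcal H$ and $\mathcal K$ be the operators with multipliers $-i\mu\xi(p)$ and $[n(p)-1]/(ip)$. The kernel of $\mathcal H$ is real and rapidly decreasing. The multiplier of $\mathcal K$ and all its derivatives are square integrable. Both kernels are therefore integrable against any power of $\langle x\rangle$. With $g=B'$ and $Y=Z+\mathcal Kg$, Eqs. (11) and (12) give

$$U=B+Y,\qquad m(D)U=F+\mathcal Hg-i\mu g. \tag{13}$$

The ratio $m(D)U/U$ is real if $B+\mathrm{Re}\,Y>0$ and

$$\mu g\,(B+\mathrm{Re}\,Y)+(F+\mathcal Hg)\,\mathrm{Im}\,Y=0. \tag{14}$$

In that case Eq. (2) holds exactly, with

$$V=\frac{F+\mathcal Hg}{B+\mathrm{Re}\,Y}. \tag{15}$$

Equation (14) is the synthesis equation. No approximation has been made in deriving it.

### D. Iterative solution

Suppose that a positive function $E\in L^2$ satisfies

$$|F|+|Z|\le E,\qquad E(x)\le(1+|x-y|)E(y)\quad\text{for all }x,y. \tag{16}$$

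We call $E$ an *envelope*, and put

$$a(x)^2=T+\int_x^\infty E^2dy .$$

Note that $b^2\le a^2$.

**Lemma.** *For every $c_0>0$ there is an $\eta_0=\eta_0(\beta,c_0)>0$ with the following property. If*

$$b^2\ge c_0a^2,\qquad E\le\eta a,\qquad \eta\le\eta_0, \tag{17}$$

*then there is a smooth real defect that radiates exactly the beam $w$, with $A_-=1$, $A'_\pm=0$, and $A_+=\sqrt T$. It satisfies*

$$|V|\le C\,E/a,\qquad |V-F/b|\le C\eta\,E/a, \tag{18}$$

*where $C$ depends only on $\beta$ and $c_0$.*

*Proof.* Equation (14) can be written as $\mu Bg=-F\,\mathrm{Im}Z+N(g)$, where

$$N(g)=-F\,\mathrm{Im}\,\mathcal Kg-(\mathcal Hg)\,\mathrm{Im}\,Y-\mu g\,\mathrm{Re}\,Y .$$

This expression does not involve $B$ itself. We integrate from $+\infty$ and define

$$B_g(x)=\Big[b^2-\frac2\mu\int_x^\infty N(g)\,dy\Big]^{1/2},\qquad \Psi(g)=B_g'=\frac{N(g)-F\,\mathrm{Im}Z}{\mu B_g}. \tag{19}$$

A fixed point of $\Psi$ solves Eq. (14) with $B=B_g$.

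We use the Banach space of real continuous functions with norm $\|g\|_*=\sup(a|g|/E^2)$. Since $a(x)^2=T+\int_0^\infty E(x+y)^2dy$, the function $a$ inherits the second inequality in Eq. (16). The ratio of the values of $E^2/a$ at $x$ and $y$ is thus at most $(1+|x-y|)^3$. The decay of the kernels then gives

$$|g|+|\mathcal Hg|+|\mathcal Kg|\le C\|g\|_*E^2/a\le C\eta\|g\|_*E. \tag{20}$$

Let $g$ and $\tilde g$ lie in the ball $\|g\|_*\le4c_0^{-1/2}$. Every term of $N$ is a product of two factors. One factor is linear in $g$ and is bounded by Eq. (20), and the other is $O(E)$. Hence

$$|N(g)|\le C\eta E^2,\qquad |N(g)-N(\tilde g)|\le C\eta\|g-\tilde g\|_*E^2 .$$

Since $\int_x^\infty E^2\le a^2$, it follows for small $\eta$ that

$$|B_g^2-b^2|\le C\eta a^2,\qquad B_g\ge\tfrac12c_0^{1/2}a,\qquad |B_g-B_{\tilde g}|\le C\eta\|g-\tilde g\|_*\,a .$$

Decreasing $\eta_0$ if necessary, we have $|N(g)-F\,\mathrm{Im}Z|\le2E^2$. Equation (19) now yields

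$$\|\Psi(g)\|_*\le4c_0^{-1/2},\qquad \|\Psi(g)-\Psi(\tilde g)\|_*\le C\eta\|g-\tilde g\|_* .$$

Thus $\Psi$ is a contraction of the ball, and its iterates converge to a fixed point with ratio $O(\eta)$.

At the fixed point $|Y|\le CE\le C\eta a$, so that $B+\mathrm{Re}\,Y=b[1+O(\eta)]>0$. Equations (15) and (20) give Eq. (18). The operator $\mathcal H$ is smoothing, and $\mathcal K$, being of order $-1$, gains one derivative in local Hölder classes. Solving Eq. (14) for the factor $g$ and iterating shows that $g$, and hence $V$, is smooth.

It remains to identify the scattering data. By Eqs. (13) and (20), $f\in L^2$. By Eq. (11), $\hat f=M\hat w$ on $(-1,1)$, so the radiated beam is $w$. The envelope tends to zero at infinity, and therefore so does $Y$. The function $B$ has limits at both ends, with $B(+\infty)=\sqrt T$. Thus Eq. (3) holds with $A'_\pm=0$, $A_+=\sqrt T$, and $A_-=B(-\infty)>0$. Finally, Eq. (6) gives $A_-^2=T+S=1$. ∎

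### E. Envelopes and remaining power

Three estimates will be used to verify Eq. (17).

*Envelopes.* Every nonzero beam has the envelope

$$E_w(x)=\sup_y\frac{|F(y)|+|Z(y)|}{1+|x-y|},$$

and

$$\|E_w\|_\infty\le C\|w\|_\infty,\qquad\|E_w\|\le C\|w\|. \tag{21}$$

The first bound holds because $F$ and $Z$ are obtained from $w$ by modulations, complex conjugation, and convolutions with integrable kernels. For the second, bound $E_w(x)^2$ by

$$C\sum_j(1+|x-j|)^{-2}\max_{[j,j+1]}(|F|^2+|Z|^2).$$

The sum of the maxima is controlled by the squared $H^1$ norms of $F$ and $Z$. These are $O(\|w\|^2)$, because both functions are band limited.

*Lifting.* Translating the volume wave of a beam upward by a distance $L$ amounts to the replacement

$$\hat w\to\hat w\exp[-iL(1-q^2)^{1/2}]. \tag{22}$$

This preserves $I$ and $\|w\|$, while $\|w\|_\infty\to0$ as $L\to\infty$.

To see this we use van der Corput's inequalities [14]. For an amplitude of bounded variation on an interval,

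$$\Big|\int\psi e^{i\Theta}dq\Big|\le C(\|\psi\|_\infty+\mathrm{Var}\,\psi)\times\begin{cases}\tau^{-1},&|\Theta'|\ge\tau,\ \Theta'\text{ monotonic},\\ \tau^{-1/2},&|\Theta''|\ge\tau.\end{cases} \tag{23}$$

The second derivative of the phase in Eq. (22) is at least $L$, so $\|w\|_\infty=O(L^{-1/2})$ for smooth $\hat w$. The general case follows by density, since $\|w\|_\infty\le C\|w\|$ for every beam.

*Remaining power.* Let $F_>$ and $F_<$ be the parts of $F$ to the right and to the left of $x$. Then

$$\int_x^\infty F\,\mathrm{Im}Z\,dy=\int\mathrm{Im}\,\gamma\,|\hat F_>|^2\frac{dp}{2\pi}+\mathrm{Im}\langle F_>,\gamma(D)F_<\rangle. \tag{24}$$

The first term is nonnegative. The kernel of $\gamma(D)$ is $O(\langle x\rangle^{-3/2})$. By Minkowski's inequality, the second term is therefore bounded by $C\|F_>\|\ell_F(x)$, where

$$\ell_F(x)=\int_0^\infty\langle y\rangle^{-3/2}\|F\|_{L^2(x-y,x)}\,dy .$$

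Hence

$$b(x)^2\ge T-C\|F_>\|\ell_F(x). \tag{25}$$

The quantity $\ell_F$ is subadditive in $F$. By dominated convergence it has two further properties:

- $\sup_x\ell_F\to0$ if $\|F\|_\infty\to0$ with $\|F\|$ bounded.
- $\ell_F(x)\to0$ as $x\to\infty$ for fixed $F$.

For $T=0$ we must also keep the first term of Eq. (24). Fix $q_1<1$, and let $w_Q$ be the part of $w$ with wavenumbers in a set $Q\subset[-q_1,q_1]$. Put $P=e^{-ikx}M(D)w_Q$, so that $\langle P,F\rangle=\|P\|^2$. Suppose that

$$\|P\|_{L^2(-\infty,x)}\le\frac{\|P\|^2}{2\|F\|}. \tag{26}$$

Then $|\langle P,F_>\rangle|\ge\|P\|^2/2$. By the Cauchy–Schwarz inequality, the part of $F_>$ with wavenumbers in $Q-k$ has norm at least $\|P\|/2$. On that set $\mathrm{Im}\,\gamma$ is bounded below, and so

$$b(x)^2\ge c\|P\|^2-C\|F_>\|\ell_F(x), \tag{27}$$

with constants that depend only on $\beta$ and $q_1$.

## III. RESULTS AND DISCUSSION

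### A. Partial light emitters: prescribed beams

We begin with $S<1$, for which both the amplitude and the phase of the radiated field can be prescribed.

**Theorem 1.** *Fix $0<S<1$ and $N_0>0$. There are constants $\eta_1$ and $C$, depending only on $\beta$, $S$, and $N_0$, with the following property. Every beam of power $S$ with $\|w\|\le N_0$ and $\|w\|_\infty\le\eta_1$ is radiated exactly by a smooth real defect, with*

$$R=0,\qquad T=1-S,\qquad\|s\|_\infty\le C\|w\|_\infty,$$

*and $s\to0$ at infinity. If $\hat w$ is smooth and vanishes near $q=\pm1$, then $s$ decays faster than any power of $|x|$.*

*Proof.* Take $E=E_w$. By Eq. (21), $T\le a^2\le1+CN_0^2$ and $E/a\le C\|w\|_\infty T^{-1/2}$. By Eq. (25), $b^2\ge T/2$ when $\eta_1$ is small. Thus Eq. (17) holds with a $c_0$ that does not depend on $\eta_1$, and the Lemma applies.

Under the last hypothesis $F$ and $Z$ decrease rapidly. Then $E=O(\langle x\rangle^{-1})$ and $g=O(\langle x\rangle^{-2})$. Since $B+\mathrm{Re}\,Y$ is bounded below, Eq. (14) gives

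$$|g|\le C(|F|+|\mathcal Hg|)(|Z|+|\mathcal Kg|).$$

A bound $g=O(\langle x\rangle^{-j})$ therefore implies $g=O(\langle x\rangle^{-2j})$. Hence $g$ decreases rapidly, and so does $V$ by Eq. (15). ∎

By Eq. (22), *every* beam with $S<1$ meets the smallness condition once it has been lifted far enough. The radiated field is then the chosen beam and nothing else. In particular, it can be confined strictly to an angular sector.

The leading profile $F/b$ in Eq. (18) is a hologram of the beam divided by the depleted SPP amplitude. The iteration (19) supplies the corrections that remove all the spurious radiation and reflection produced by this profile.

### B. Total light emitters: arbitrary patterns

The main result is that the necessary conditions (7) are also sufficient.

**Theorem 2.** *Let $I\ge0$ be a measurable function on $(-\pi/2,\pi/2)$ that satisfies*

$$S=\int I\,d\theta\le1,\qquad\int I\,d\theta/\cos\theta<\infty,$$

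*and let $\delta>0$. There is a smooth real defect, with $|s|\le\delta$ and $s\to0$ at infinity, whose pattern equals $I$ almost everywhere and for which $R=0$ and $T=1-S$. In particular, $R=T=0$ when $S=1$.*

*Proof.* Equation (5) fixes the modulus $\psi=|\hat w|\in L^2$ and leaves the phase free. For $S=0$ take $s=0$. For $0<S<1$, lift the beam and apply Theorem 1.

Let $S=1$. Now $a\to0$ at $+\infty$, and the beam must be weak compared with the remaining SPP at every point. We achieve this by emitting smaller and smaller portions of the pattern farther and farther downstream.

Choose $q_1<1$ so that $\psi$ does not vanish almost everywhere on $[-q_1,q_1]$. Divide this interval into disjoint sets $Q_1,Q_2,\dots$ such that $\int_{Q_j}\psi^2dq$ is proportional to $4^{-j}$. Let $Q_0$ be the rest of $(-1,1)$.

Write $w=\sum_{j\ge0}w_j$, where $|\hat w_j|=\psi$ on $Q_j$ and $\hat w_j=0$ elsewhere. Let $F_j$, $E_j=E_{w_j}$, and $P_j$ be the corresponding functions. For any choice of the phases, $\|F\|$ has the same value and

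$$\|E_j\|\le C2^{-j},\qquad\|P_j\|\ge c\,2^{-j}\quad(\text{the latter for }j\ge1).$$

In this proof the constants depend only on $\beta$ and $I$.

Fix $0<\eta\le1$. First lift each $w_j$ so far that

$$\|E_j\|_\infty+\sup_x\ell_{F_j}\le\eta4^{-j}. \tag{28}$$

Translating $w_j$ along the surface by a multiple of $2\pi/k$ merely translates $F_j$, $E_j$, and $P_j$. It therefore preserves Eq. (28).

We choose such translations, together with points $y_1<y_2<\dots\to\infty$, by induction. Suppose that $w_0,\dots,w_{l-1}$ have been fixed. Choose $y_l$ so large that

$$\sum_{j<l}\big[E_j(x)+\ell_{F_j}(x)+\|E_j\|_{L^2(x,\infty)}\big]\le\eta4^{-l}\quad\text{for }x\ge y_l. \tag{29}$$

Then translate $w_l$ so far to the right that $P_l$ satisfies Eq. (26) at $x=y_l$.

The sum $E=\sum_jE_j$ is an envelope for $w$. Put $y_0=-\infty$, and let $y_l\le x<y_{l+1}$. Using Eq. (29) for $j<l$, and Eq. (28) and the bound on $\|E_j\|$ for $j\ge l$, we find

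$$E(x)+\ell_F(x)\le C\eta4^{-l},\qquad\|F_>\|\le a(x)\le C2^{-l}.$$

The function $P_{l+1}$ satisfies Eq. (26) at $x$. Equation (27) then gives

$$b(x)^2\ge c\,4^{-l}-C\eta\,8^{-l}.$$

For small $\eta$ we conclude that $c\,2^{-l}\le b\le a\le C2^{-l}$ and $E/a\le C\eta2^{-l}$. Thus Eq. (17) holds, with $C\eta$ in place of $\eta$ and with $c_0$ independent of $\eta$.

By the Lemma, $|s|\le C\eta2^{-l}$ on $[y_l,y_{l+1})$. Also $s\to0$ at $-\infty$, where $E\to0$ and $a$ is bounded below. Taking $\eta$ small completes the proof. ∎

Since $s$ is real, the complex conjugate of $H$ also satisfies Eq. (1). For $S=1$ it describes an incoming beam that is converted entirely into one SPP traveling toward $-\infty$. A lossless scalar impedance can therefore be an exactly perfect unidirectional coupler, with no change of polarization, for a beam of finite power with any admissible angular intensity. This does not conflict with Ref. [10], which concerns a uniform plane wave and a single surface mode.

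### C. Total light emitters: explicit phase and decay rate

The preceding construction gives no rate of decay. For the patterns of practical interest, including flat-topped sector beams, one explicit phase suffices.

**Theorem 3.** *Let $\psi\ge0$ have bounded variation on $[-1,1]$ and correspond to $S=1$. Let $q_*\in(-1,1)$ be a point of continuity with $\psi(q_*)>0$. For all sufficiently large $L$, the beam*

$$\hat w(q)=\psi(q)\exp[iL/(q-q_*)] \tag{30}$$

*is radiated exactly by a smooth real defect with $R=T=0$ and*

$$|s(x)|\le C(L+|x|)^{-1/2}. \tag{31}$$

*The constant $C$ does not depend on $L$.*

*Proof.* Take $L\ge1$. Apart from modulations and complex conjugation, $F$ and $Z$ are sums of integrals of the form (23). Their amplitudes have bounded variation, and their phase is $\Theta=qx+L/(q-q_*)$. On either side of $q_*$, the derivative $\Theta'=x-L/(q-q_*)^2$ is monotonic, and $|\Theta''|=2L/|q-q_*|^3\ge L/4$. There are three cases.

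- For $|x|\le L$, the integrals are $O(L^{-1/2})$.
- For $x<-L$, we have $|\Theta'|\ge|x|$, and they are $O(1/|x|)$.
- For $x>L$, the range $|q-q_*|\ge(2L/x)^{1/2}$ has $|\Theta'|\ge x/2$ and contributes $O(1/x)$. In the remaining range $|\Theta''|\ge c\,x^{3/2}L^{-1/2}$, and the contribution is $O(L^{1/4}x^{-3/4})$.

We may thus use the envelope

$$E(x)=CL^{1/4}(L+|x|)^{-3/4}.$$

For this choice $a^2$ is comparable to $L^{1/2}(L+x_+)^{-1/2}$, where $x_+=\max(x,0)$. It follows that

$$E/a\le C(L+|x|)^{-1/2}. \tag{32}$$

Next, split the integral defining $\ell_F$ at $y=(L+|x|)/2$. Below this point use $\|F\|_{L^2(x-y,x)}\le Cy^{1/2}E(x)$, and above it use $\|F\|\le C$. This gives

$$\ell_F(x)\le CE(x)\ln(2L+|x|)+C(L+|x|)^{-1/2}.$$

Hence $\ell_F/a\to0$ uniformly in $x$ as $L\to\infty$.

Finally, choose $\rho>0$ so that $q_*+\rho<1$ and $\psi\ge\psi(q_*)/2$ on $[q_*,q_*+\rho]$. For a given $x$, put

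$$X=\max(x,L/\rho^2),\qquad Q=\big(q_*,\,q_*+(L/2X)^{1/2}\big).$$

Then $\|P\|^2$ is comparable to $(L/X)^{1/2}$, and hence to $a(x)^2$. At a point $y<x$, the phase of the integral for $P(y)$ has $|\Theta'|\ge2X-y$. Therefore $|P(y)|\le C/(2X-y)$, and

$$\|P\|_{L^2(-\infty,x)}\le CX^{-1/2}\le CL^{-1/2}\|P\|^2 .$$

Thus Eq. (26) holds for large $L$. Equation (27), with $\|F_>\|\le a$, gives $b^2\ge c_0a^2$ with $c_0$ independent of $L$. The Lemma and Eq. (32) now give Eq. (31). ∎

The phase (30) has a simple meaning. The direction $\sin\theta=q$ is emitted near $x=L/(q-q_*)^2$, so the last of the SPP leaves the surface in the direction $q_*$. Most of the conversion takes place over a length of order $L$, with a modulation depth $O(L^{-1/2})$.

### D. Short-range defects: grazing radiation

The bound (31) is not integrable, whereas the smooth beams of Theorem 1 have rapidly decaying profiles. This difference is not an artifact of the method. Call a defect *short range* if

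$$\int\langle x\rangle^{1+\nu}s(x)^2dx<\infty\quad\text{for some }\nu>0. \tag{33}$$

This includes finite defects, Gaussian defects, and all profiles that are $O(|x|^{-1-\nu})$.

**Theorem 4.** *Let $u$ be a solution for a short-range defect. If $A_+=A'_+=0$ and $\hat w$ vanishes on some interval $(1-\Delta,1)$, then $u\equiv0$. Consequently, a short-range defect with $T=0$ radiates in every angular interval $(\theta_0,\pi/2)$.*

The proof is given in Appendix B.

Consider a pattern shape with smooth amplitude that vanishes near both grazing directions. By Theorems 1 and 4, the nonzero efficiencies with which short-range defects can produce this shape are *exactly* the values $0<S<1$. By Theorem 3, the remaining value $S=1$ is attained with a tail $O(|x|^{-1/2})$.

The most efficient Gaussian emitters of Ref. [1] radiate at near-grazing angles. Theorem 4 shows that some grazing radiation is unavoidable in any short-range total emitter, although it does not bound the amount.

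### E. Finite defects

The rapidly decaying profiles of Theorem 1 are stable under truncation. On bounded continuous functions, the operator $u\mapsto G*(Vu)$ has norm at most

$$\mu^{-1}\|V\|_{L^1}+\|G_1\|_{L^1}\|V\|_\infty .$$

It is compact when $V$ has compact support, by the Arzelà–Ascoli theorem. It is therefore also compact for our profiles, as a norm limit.

A solution of the homogeneous form of Eq. (4) has no incoming waves. By Eq. (6) it has no outgoing waves, and by Theorem 4 it vanishes. Hence Eq. (4) has a bounded inverse.

Cutting off the profile at $|x|=X$ changes the operator by $O(X^{-j})$ for every $j$. The changes in $u$ (uniformly), in $f$ (in $L^1$), and hence in $R$, $T$, and $I$ are of the same order.

Patterns with $S<1$ and with smooth amplitudes vanishing near grazing are dense, in $L^1$, among all patterns with $S\le1$. Finite defects of arbitrarily small depth therefore approximate every such pattern, with arbitrarily small reflection.

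## IV. CONCLUSIONS

We have determined all the radiation patterns into which a lossless one-dimensional impedance defect can convert an SPP, within the class of solutions defined in Sec. II A. They are the patterns that satisfy the two conditions (7). Each of them is produced exactly, with no SPP reflection, by an arbitrarily weak smooth defect. The total light emitter, which Ref. [1] approached numerically as a limit of wide Gaussian defects, thus exists exactly, and its pattern can be chosen freely.

For efficiencies below one, the full complex field of any sufficiently spread-out beam can be prescribed. For unit efficiency, a pattern that is dark near the forward grazing direction requires a long-range profile. A tail $O(|x|^{-1/2})$ is sufficient when its amplitude has bounded variation.

These statements are exact for the boundary condition (1). They do not include absorption, which will limit the length of a real device, and the smallness thresholds have not been optimized. Two questions remain open. One is the best decay exponent, between $1/2$ and $1$, for total emitters that are dark at grazing angles. The other is whether a weak defect of finite length, which must radiate at grazing angles, can have $R=T=0$ exactly.

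## APPENDIX A: ENERGY BALANCE

Choose a real smooth $\varphi$, supported in $(-\sigma,\sigma)$ and equal to one near the origin. Write

$$u=u_+e^{ikx}+u_-e^{-ikx}+u_0,\qquad u_\pm=\varphi(D)(e^{\mp ikx}u).$$

By Eq. (3), $u_+\to A_\pm$ and $u_-\to A'_\pm$ as $x\to\pm\infty$. The remainder is square integrable, with

$$\hat u_0=[1-\varphi(q-k)-\varphi(q+k)]\hat f/M .$$

Let $\zeta_j(x)=\zeta(x/j)$, where $\zeta$ is real, smooth, compactly supported, and equal to one near the origin. Since $V$ is real, $\mathrm{Im}\int\zeta_ju^*f\,dx=0$. We evaluate the three contributions to this integral as $j\to\infty$.

The function $M$ is real for $|q|>1$. The contribution of $u_0$ therefore tends to

$$-\int_{-1}^1(1-q^2)^{1/2}|\hat w|^2\frac{dq}{2\pi}=-\frac\mu2S .$$

For $u_+$, put $f_+=e^{-ikx}f$. Then $Du_+\in L^2$, with Fourier transform $(p\varphi/m)\hat f_+$. We can write

$$f_+=\mu Du_++Dh,\qquad\hat h=\frac{1-\mu p\varphi/m}{p}\,\hat f_+ .$$

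The last multiplier is real and bounded, because $m'(0)=\mu$.

Since $\|\zeta_j'u_+\|\to0$, an integration by parts shows that $\int\zeta_ju_+^*Dh\,dx\to\langle Du_+,h\rangle$. This limit is real, because both functions are obtained from $f_+$ by real multipliers. What remains is

$$\mu\,\mathrm{Im}\int\zeta_ju_+^*Du_+\,dx=-\frac\mu2\int\zeta_j(|u_+|^2)'dx\ \to\ \frac\mu2\big(|A_-|^2-|A_+|^2\big).$$

The same calculation for $u_-$, with slope $-\mu$, gives $(\mu/2)(|A'_+|^2-|A'_-|^2)$. The three contributions add up to zero, which is Eq. (6).

## APPENDIX B: PROOF OF THEOREM 4

We use Beurling's gap theorem [15] in the following form. If $f\in L^1$, if $\hat f$ vanishes on an interval, and if

$$\int_1^\infty x^{-2}\ln\Big(\int_x^\infty|f|\,dy\Big)dx=-\infty,$$

then $f=0$. We may assume that $\nu\le1$ and $\Delta\le1$. Put $\varrho(x)=\langle x\rangle^{(1+\nu)/2}$, so that $\varrho V$ and $1/\varrho$ belong to $L^2$. In particular $V$ and $f$ are integrable.

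*A weighted bound.* Let $h=\mathrm{sgn}(D-1)f$. Since $\hat f=0$ on $(1-\Delta,1)$, the multiplier $\mathrm{sgn}(q-1)$ may be replaced by the average of $\mathrm{sgn}(q-q_0)$ over any probability distribution of $q_0$ in $[1-\Delta,1]$. The resulting operator has norm at most one on $L^2$. Its kernel is the principal value of $i\kappa(x)/(\pi x)$, where $\kappa(x)$ is the average of $e^{iq_0x}$.

We use a construction of Ingham's type [16]. For an integer $n\ge1$, put

$$d=\frac{\Delta}{4\sum_{j\le n}1/j}.$$

Take the distribution, centered at $1-\Delta/2$, that is the convolution of uniform distributions with half-widths $d/j$, $j=1,\dots,n$, and of three more with half-width $\Delta/12$. The half-widths add up to $\Delta/2$.

The function $|\kappa|$ is a product of factors $|\sin t/t|$. Keep the last three factors and the first $l=\min(n,\lfloor d|x|/3\rfloor)$ factors. The product of the latter is at most $l!/(d|x|)^l\le3^{-l}$. Therefore

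$$|\kappa(x)|\le\frac{C\langle x\rangle^{-3}}{W(|x|)},\qquad W(x)=\exp[\min(n,\,d\,x_+/3)].$$

Here and below, the constants do not depend on $n$.

Let $\Omega=\varrho W$. The function $\ln\Omega$ is Lipschitz, uniformly in $n$, and

$$\Omega(x)/\Omega(y)\le C\langle x-y\rangle W(|x-y|).$$

Conjugating the operator by $\Omega$ adds to its kernel a term of modulus

$$\frac{|\kappa(x-y)|}{\pi|x-y|}\,\Big|\frac{\Omega(x)}{\Omega(y)}-1\Big|\le C\langle x-y\rangle^{-3}.$$

Young's inequality then gives

$$\|\Omega h\|\le C\|\Omega f\|. \tag{B1}$$

In particular, $h\in L^1$.

*A one-sided representation.* Let $\Lambda^\sharp$ be the branch of $(q^2-1)^{1/2}$ that is analytic in the upper half-plane and positive for $q>1$. On the real axis, $\Lambda=\Lambda^\sharp\,\mathrm{sgn}(q-1)$.

The Laplace transform of $J_1(x)/x$ shows that $\Lambda^\sharp(q)-q$ is the Fourier transform of the integrable function $J(x)$, which equals $iJ_1(|x|)/|x|$ for $x<0$ and vanishes for $x>0$. Applying $\Lambda(D)+\beta$ to Eq. (2), we obtain

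$$(D^2-k^2)u=\beta f+Dh+J*h .$$

The function $\Gamma(x)$, equal to $k^{-1}\sin kx$ for $x<0$ and to zero for $x>0$, satisfies $(D^2-k^2)\Gamma=\delta(x)$. Hence

$$u=\beta\,\Gamma*f+(D\Gamma+\Gamma*J)*h. \tag{B2}$$

Indeed, the difference of the two sides is a combination of $e^{\pm ikx}$ that tends to zero at $+\infty$.

Both kernels in Eq. (B2) are bounded and vanish for $x>0$. Since $W$ is nondecreasing, Eq. (B1) and the Cauchy–Schwarz inequality give

$$W(x)|u(x)|\le C\int_x^\infty W(|f|+|h|)\,dy\le C\|\Omega f\|. \tag{B3}$$

*Decay.* The number $\mathcal M=\sup W|u|$ is finite, because $W$ is bounded. Split $f=Vu$ at a point $X>0$, and use $W\le e^X$ to the left of that point. Equation (B3) becomes

$$\mathcal M\le C\mathcal M\,\|\varrho V\|_{L^2(X,\infty)}+Ce^X\|u\|_\infty\|\varrho V\| .$$

Choose $X$, independently of $n$, so that the first term is at most $\mathcal M/2$. Then $\mathcal M$ is bounded uniformly in $n$. At a large positive $x$, take $n=\lceil x\rceil$. Since $d\ge c/\ln x$, we find

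$$|u(x)|\le C\exp(-cx/\ln x).$$

Because $V$ is integrable, $\int_x^\infty|f|\,dy$ obeys a bound of the same form. The integral $\int^\infty dx/(x\ln x)$ diverges, so Beurling's theorem gives $f=0$. Then $h=0$, and Eq. (B2) gives $u\equiv0$.

A solution with an incident SPP has $A_-=1$ and cannot vanish identically. This proves the last assertion of the theorem. ∎
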